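# Homogenization and sharp averaging for slow–fast systems driven by ℤ- and ℤ²-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study differential equations forced by a $\mathbb Z$- or $\mathbb Z^2$-extension of a chaotic map, such as the periodic Lorentz gas with finite or infinite horizon. At the critical amplitude of the forcing, the slow motion converges to a nonlinear stochastic differential equation driven by a Brownian motion run at an independent local time, with a Green–Kubo drift correction. At every smaller amplitude we obtain a linear fluctuation limit. Phalempin's averaging theorem for the Lorentz gas is a special case. Our condition on the spatial decay of the forcing is optimal in finite horizon.

## 1. Introduction and results

### 1.1 Known results

Let $(M,T,\mu)$ be the collision map of the $\mathbb Z$-periodic Lorentz gas with finite horizon. Phalempin [Ph1] considered

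$$\dot x^\epsilon=\bar F(x^\epsilon)+F(x^\epsilon,T^{\lfloor t/\epsilon\rfloor}\omega),\qquad \int F(x,\cdot)\,d\mu=0,\tag{1.1}$$

and the averaged equation $\dot w=\bar F(w)$. He proved that $\epsilon^{-3/4}(x^\epsilon-w)$ converges to the solution of a linear equation driven by $B_{L'}$, where $L'$ is a Brownian local time independent of the Brownian motion $B$. He assumes that $F$ and $\bar F$ are $C^2$ in $x$. He also assumes that the sizes of $F$ and $D_xF$ in cell $z$ are summable against $|z|^{2+\varepsilon}$, and that their Hölder constants are summable. In [Ph2] he treats $\mathbb Z$-periodic flows and proves first-order results for uncentred forcing.

For ordinary Birkhoff sums ($\bar F=0$ and $F$ independent of $x$) more is known; see Thomine [Th] and Pène–Thomine [PT1]. In the plane with finite horizon, [PT2] treats Hölder observables summable against $(\log|z|)^{1/2+\varepsilon}$. In infinite horizon, Pène [Pe2] treats observables that are constant on cells, with weight $|z|^{1/2+\varepsilon}$ on the tube and $|z|^\varepsilon$ in the plane.

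Nonlinear stochastic limits are known for fast dynamics preserving a finite measure [KM, CFKMZ], and for a null-recurrent one-dimensional fast diffusion with trivial unperturbed motion [PS]. I know of no such result for deterministic dynamics preserving an infinite measure.

### 1.2 What is new

1. **Homogenization.** In (1.1), $F$ may be multiplied by any factor $o(\epsilon^{-3/4})$, or by $\epsilon^{-3/4}$ itself. In the latter case $x^\epsilon$ converges to the solution of
$$dX=\bar F(X)\,dt+b(X)\,dL'+\sqrt{a(X)}\,dB_{L'}.$$
2. **The plane and infinite horizon.** Averaging and homogenization hold for the collision maps of all four Lorentz gases (tube or plane, finite or infinite horizon). They also hold for the flows in finite horizon.
3. **Optimal decay.** In finite horizon we characterize the decay profiles for which these theorems hold. No decay of the Hölder constants is needed. For averaging, $F$ need only be Lipschitz in $x$, and $\bar F$ only $C^1$.

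### 1.3 Setting

Let $(\bar M,\bar T,\bar\mu)$ preserve a probability, let $\kappa\in\{1,2\}$, and let $\phi:\bar M\to\mathbb Z^\kappa$. Put
$$M=\bar M\times\mathbb Z^\kappa,\qquad T(\bar\omega,z)=(\bar T\bar\omega,z+\phi(\bar\omega)),\qquad \mu=\bar\mu\otimes\text{counting},$$
and $\phi_n=\sum_{j<n}\phi\circ\bar T^j$. We call $z$ the *cell*, and $|z|$ is its maximum norm. We make three assumptions.

**(Y) Young tower.** The system $(\bar M,\bar T,\bar\mu)$ is a factor, through a map $\bar\pi$, of the normalized tower $\{(y,l):0\le l<R(y_0)\}$ over a stationary shift $(\mathcal A^{\mathbb Z},\nu)$ with countable alphabet. Moreover:

- The one-sided marginal $\nu^+$ satisfies $\nu^+(eA)=\int_A\mathsf j_e\,d\nu^+$ for every letter $e$ and measurable $A$. Here $\mathsf j_e>0$ and $|\log\mathsf j_e(y)-\log\mathsf j_e(y')|\le K_0\theta_0^{s(y,y')}$, where $K_0>0$, $0<\theta_0<1$, and $s(y,y')$ is the first index at which $y,y'$ differ.
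- $R$ has all moments, and $\phi\in L^{1+\varepsilon}(\bar\mu)$ for some $\varepsilon>0$.
- $\phi\circ\bar\pi(y,l)$ depends only on the *label* $(y_0,l)$.

**(E)** $(M,T,\mu)$ is conservative and ergodic.

**(R)** As $\epsilon\to0$, $\sum_{n\ge0}e^{-\epsilon n}\bar\mu(\phi_n=0)\sim\ell_\epsilon$, where $\ell_{\lambda\epsilon}/\ell_\epsilon\to\lambda^{-\alpha}$ for all $\lambda>0$ and some $\alpha\in[0,1)$.

Fix an invariant subset of the tower of full measure. Two points of $\bar M$ are *$m$-close* if they are images of points of this subset whose orbits have the same labels at times $-m,\dots,m$. A function is *regular* if it varies by at most $C\theta^m$ between $m$-close points, for all $m\ge0$ and some $\theta<1$.

**The Lorentz gases satisfy these assumptions.** Assumption (Y) describes, in symbolic coordinates, the natural extension of the towers of Young [Yo] and Chernov [Ch]. Hölder and dynamically Hölder functions are regular; see also [SV2] and [Ph1, §§2–3]. For (E) see [Co, Si, Pe1, SV2]. Assumption (R) follows from the local limit theorems of [SV1, SV2] (see also [PTe]), which give the table below, with $c_*>0$ depending on the billiard. "Infinite" means that there are $\kappa$ corridors whose directions project to a basis of $\mathbb R^\kappa$.

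| $\kappa$, horizon | $\bar\mu(\phi_n=0)/c_*\sim$ | $\ell_\epsilon/c_*$ | $\alpha$ | order of $\epsilon\sqrt{\ell_\epsilon}$ |
|---|---|---|---|---|
| 1, finite | $n^{-1/2}$ | $\sqrt{\pi/\epsilon}$ | $1/2$ | $\epsilon^{3/4}$ |
| 1, infinite | $(n\log n)^{-1/2}$ | $\sqrt{\pi/(\epsilon\log\frac1\epsilon)}$ | $1/2$ | $\epsilon^{3/4}(\log\frac1\epsilon)^{-1/4}$ |
| 2, finite | $n^{-1}$ | $\log\frac1\epsilon$ | $0$ | $\epsilon(\log\frac1\epsilon)^{1/2}$ |
| 2, infinite | $(n\log n)^{-1}$ | $\log\log\frac1\epsilon$ | $0$ | $\epsilon(\log\log\frac1\epsilon)^{1/2}$ |

**The fast motion.** Let $\rho$ be a regular function on $\bar M$, bounded away from $0$ and $\infty$, with $\int\rho\,d\bar\mu=1$. On $\mathcal M=M\times[0,1)$, let $\Phi_t$ increase the last coordinate $v$ at speed $1/\rho$, with $(\omega,1)$ identified with $(T\omega,0)$. It preserves $d\mathfrak m=\rho\,d\mu\,dv$.

An initial law is *admissible* if it is absolutely continuous with respect to $\mathfrak m$, or with respect to $\mu$ on $M\times\{0\}$. The discrete-time model has $\rho=1$, initial law on $M\times\{0\}$, and forcing independent of $v$. The finite-horizon billiard flow has $\rho$ equal to the free flight time, in units of its mean.

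**The forcing.** Let $h:\mathbb Z^\kappa\to[0,\infty)$, and let $\|\cdot\|_{(q)}$ be the $W^{q,\infty}(\mathbb R^d)$ norm. A measurable $F:\mathbb R^d\times\mathcal M\to\mathbb R^d$ belongs to $\mathcal C_q(h)$ if there are $C$ and $\theta<1$ such that, for all $z,v$, all $m\ge 0$ and all $m$-close $\bar\omega,\bar\omega'$,
$$\|F(\cdot,\bar\omega,z,v)\|_{(q)}\le Ch(z),\qquad \|F(\cdot,\bar\omega,z,v)-F(\cdot,\bar\omega',z,v)\|_{(q)}\le C\theta^m .$$
Our decay condition is
$$\sum_{j\ge0}(1+j)^{1-\kappa}\Big(\sum_{|z|\ge j}h(z)\Big)^2<\infty.\tag{D}$$
For $\kappa=1$ it holds if $\sum(1+|z|)^{1/2}h(z)<\infty$. It also holds for $h(z)\asymp|z|^{-3/2}(\log|z|)^{-s}$ with $s>1/2$. For $\kappa=2$ it holds if $\sum\sqrt{\log(2+|z|)}\,h(z)<\infty$.

**The coefficients.** For $f$ on $\mathcal M$ put $f^\sharp(\omega)=\rho(\omega)\int_0^1f(\omega,v)\,dv$. For $f,g$ of zero integral define
$$\mathfrak B(f,g)=\int_M\rho^2\!\!\iint_{0<u<v<1}\!\!f(\omega,u)g(\omega,v)\,du\,dv\,d\mu+\lim_{\lambda\downarrow0}\sum_{n\ge1}e^{-\lambda n}\int_Mf^\sharp\,g^\sharp\circ T^n\,d\mu .$$
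In discrete time the first term is $\frac12\int fg\,d\mu$. With all functions evaluated at $x$, set
$$a_{ij}=\mathfrak B(F_i,F_j)+\mathfrak B(F_j,F_i),\qquad \sigma=\sqrt a,\qquad b_i=\sum_j\mathfrak B(F_j,\partial_jF_i).$$
Section 3 shows that these are well defined whenever they are used.

**The noise.** Let $\mathcal T$ be the subordinator with $Ee^{-\lambda\mathcal T_s}=e^{-s\lambda^\alpha}$ for $\lambda>0$, and let $L_t=\inf\{s:\mathcal T_s>t\}$. For $\alpha=0$, $\mathcal T$ jumps from $0$ to $\infty$ at an exponential time $\mathbf e$ of mean one. Let $B$ be an independent standard Brownian motion in $\mathbb R^d$.

### 1.4 Results

Consider
$$\dot x^\epsilon_t=\bar F(x^\epsilon_t)+\frac{\delta}{\epsilon\sqrt{\ell_\epsilon}}F(x^\epsilon_t,\Phi_{t/\epsilon})+\frac{\delta}{\epsilon\,\ell_\epsilon}G(x^\epsilon_t,\Phi_{t/\epsilon}),\qquad x^\epsilon_0=x_0,\tag{1.2}$$
where $\delta=\delta_\epsilon\in(0,1]$. Let $\dot w=\bar F(w)$, $w_0=x_0$, and $\bar G(x)=\int G(x,\cdot)\,d\mathfrak m$.

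Below, $\Rightarrow$ means convergence in law as $\epsilon\to0$, under every admissible initial law. The topology is that of locally uniform convergence on $[0,\infty)$ if $\alpha>0$, and on $(0,\infty)$ if $\alpha=0$.

**Theorem 1.** *Assume (Y), (E), (R) and (D). Let $\bar F$ be bounded and $C^1$ with bounded derivative. Let $F,G\in\mathcal C_1(h)$, with $\int F(x,\cdot)\,d\mathfrak m=0$ for every $x$.*

**(A) Homogenization.** *If $\delta=1$ and $F\in\mathcal C_2(h)$, then $x^\epsilon\Rightarrow X$. For $\alpha>0$,*
$$dX=\bar F(X)\,dt+(\bar G+b)(X)\,dL_t+\sigma(X)\,dB_{L_t},\qquad X_0=x_0 .$$
*For $\alpha=0$, $X$ solves $\dot X=\bar F(X)$ with $X_{0+}=\Xi_{\mathbf e}$, where $d\Xi=(\bar G+b)(\Xi)\,ds+\sigma(\Xi)\,dB_s$ and $\Xi_0=x_0$.*

**(B) Averaging.** *If $\delta\to0$, then $(x^\epsilon-w)/\delta\Rightarrow Y$. For $\alpha>0$,*
$$dY=D\bar F(w)Y\,dt+\bar G(w)\,dL_t+\sigma(w)\,dB_{L_t},\qquad Y_0=0 .$$
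*For $\alpha=0$, $Y$ solves $\dot Y=D\bar F(w)Y$ with $Y_{0+}=\bar G(x_0)\mathbf e+\sigma(x_0)B_{\mathbf e}$.*

*The stochastic integrals are Itô integrals. In all cases, $\sup_{t\le t_1}|x^\epsilon_t-w_t|/\delta$ is bounded in probability as $\epsilon\to0$, for every $t_1$.*

Equation (1.1) is case (B) with $G=0$ and $\delta=\epsilon\sqrt{\ell_\epsilon}$. The last column of the table therefore gives the size of its averaging error.

For the finite-horizon tube, the hypotheses of [Ph1] imply $F\in\mathcal C_1(h)$ with $h(z)=(1+|z|)^{-2}$. Here $c_*=(2\pi\Sigma)^{-1/2}$, where $\Sigma$ is the asymptotic variance of $\phi$. The process $L'=(2\Sigma)^{-1/2}L$ has the law of the local time at $0$ of a Brownian motion of variance $\Sigma$. So (B) contains [Ph1, Theorem 1.1], and (A) gives the equation in §1.2. The abstract version in [Ph1] postulates spectral properties of a tower; we postulate the tower itself.

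**Theorem 2 (optimality).** *Assume (Y), (E), (R), and that $\phi$ is bounded. Let $h$ be summable with $h(0)>0$, and suppose that (D) fails. In discrete time take $d=1$, $\bar F=G=0$, and*
$$F(x,\bar\omega,z)=h(z)-\|h\|_{\ell^1}\mathbf 1_{z=0}.$$
*Then $F\in\mathcal C_2(h)$ has zero integral, but $\sup_{t\le1}|x_t^\epsilon-x_0|/\delta\to\infty$ in probability.*

The proof codes the dynamics by independent excursions and expands the equation over blocks of excursions, using only second moments. The Bernoulli coding follows an idea of Korepanov [Ko]; see also [CDKM]. The asymptotic independence of excursion sums and return times goes back to Csáki and Földes and, in dynamics, to Thomine [Th]. The drift $b$ has the same form as in finite measure [KM].

## 2. Independent excursions

**Lemma 3.** *In (Y) we may assume that $\nu$ is a product measure. Points that are $m$-close for the new tower are $m$-close for the old one.*

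*Proof.* For $\psi>0$ let $[\psi]$ be the least constant with $|\log\psi(y)-\log\psi(y')|\le[\psi]\theta_0^{s(y,y')}$. Put $\mathcal L_e\psi(y)=\mathsf j_e(y)\psi(ey)$, and let $\mathsf w_*$ denote push-forward under prefixing the word $\mathsf w$. Then
$$\psi\nu^+=\sum_e e_*\big((\mathcal L_e\psi)\nu^+\big),\qquad[\mathcal L_e\psi]\le K_0+\theta_0[\psi].$$
Choose $K_2$ with $K_1:=K_0+\theta_0K_2<K_2$, and $\varsigma>0$ with $K_1\le K_2(1-\varsigma e^{K_1})$. If $[\psi]\le K_1$, then $\psi\ge e^{-K_1}\int\psi\,d\nu^+$. Hence $\psi-\varsigma\int\psi\,d\nu^+$ is positive and has $[\cdot]\le K_2$.

We can therefore define recursively
$$\psi_\emptyset=1,\qquad p_0(\mathsf we)=\varsigma\int\mathcal L_e\psi_{\mathsf w}\,d\nu^+,\qquad\psi_{\mathsf we}=\mathcal L_e\psi_{\mathsf w}-p_0(\mathsf we)>0 .$$
By induction,
$$\nu^+=\sum_{1\le|\mathsf w|\le j}p_0(\mathsf w)\,\mathsf w_*\nu^++\sum_{|\mathsf w|=j}\mathsf w_*(\psi_{\mathsf w}\nu^+),$$
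and the last sum has mass $(1-\varsigma)^j$. So $p_0$ is a probability on nonempty words under which the length is geometric. Also $p_0(\mathsf w)\le\nu^+([\mathsf w])$, where $[\mathsf w]$ is the cylinder of $\mathsf w$, and $\nu^+=\sum p_0(\mathsf w)\mathsf w_*\nu^+$. Iterating, $\nu^+$ is the law of a concatenation of independent $p_0$-words.

The tower of height $|\mathsf w_0|$ over the two-sided Bernoulli shift of such words is ergodic and has finite measure. Concatenation maps its normalized measure to an ergodic invariant measure on $\mathcal A^{\mathbb Z}$. The one-sided marginal of this measure dominates a multiple of the invariant measure $\nu^+$, so it equals $\nu^+$. The measure is therefore $\nu$.

Take the words as new letters, with heights $R(\mathsf w)$ equal to the sum of the heights of their letters. The new labels determine the old ones. All moments are finite, since by Cauchy–Schwarz
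$$\sum_{|\mathsf w|=j}p_0(\mathsf w)R(\mathsf w)^m\le(1-\varsigma)^{(j-1)/2}j^m\|R\|_{L^{2m}(\nu)}^m.\qquad\square$$

From now on the letters $y_j$ are independent. Let $\varphi_l(y_0)$ be the sum of $\phi\circ\bar\pi$ over levels $0,\dots,l-1$, let $\varphi=\varphi_R$, and let $\bar R=ER$. Define a two-sided random walk by $W_0=0$ and $W_{j+1}-W_j=\varphi(y_j)$.

Consider the tower of height $R$ over the skew product $(y,n)\mapsto(\text{shift}\,y,\,n+\varphi(y_0))$, whose base carries the measure $\nu\otimes\text{counting}$. It factors onto $(M,T,\bar R\mu)$ through
$$(y,n,l)\mapsto(\bar\pi(y,l),\,n+\varphi_l(y_0)).$$

The walk is recurrent. Otherwise, starting from $n=l=0$, the expected number of visits to cell $0$ would be at most $\bar R\sum_{j\ge0}P(W_j=0)<\infty$, contradicting (E). The sites visited by the walk thus form a group $\Gamma$.

Cut $y$ at the zeros of $W$. This gives an i.i.d. sequence $\xi=(\xi_j)_{j\in\mathbb Z}$ of *excursions* with values in a countable set. Write $P$ for its law, $\vartheta$ for its shift, $\tau=\tau(\xi_0)$ for the sum of the heights in $\xi_0$, and $\pi\xi=(\bar\pi(y,0),0)\in M$. Then $T^\tau\pi\xi=\pi\vartheta\xi$. For $0\le j<\tau$, the label and the cell $z_j$ at time $j$ depend only on $\xi_0$.

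By recurrence in both time directions, the invariant part $\{n\in\Gamma\}$ of the skew product is the Kakutani skyscraper over $\{n=0\}$. This has two consequences. First, an excursion visits each $n\in\Gamma$ once on average. Second, $f\mapsto E\sum_{j<\tau}f(T^j\pi\xi)$ is a $T$-invariant measure bounded by $\bar R\mu$. By (E) there is $c>0$ such that
$$E\sum_{0\le j<\tau}f(T^j\pi\xi)=c\int f\,d\mu .\tag{2.1}$$
Taking for $f$ the indicator of a cell gives
$$E\,\#\{l<R:\varphi_l\in z+\Gamma\}=c\qquad(z\in\mathbb Z^\kappa).\tag{2.2}$$
Summing over cosets shows that $\Gamma$ has finite index.

**Lemma 4.** *Let $h$ be summable and $H^h=\sum_{0\le j<\tau}h(z_j)$. If (D) holds, then $H^h\in L^2(P)$. If $\phi$ is bounded, the converse holds.*

*Proof.* Put $\gamma(z)=\sum_{j=0}^{|z|}(1+j)^{1-\kappa}$. The sum in (D) equals $\sum_{z,z'}h(z)h(z')\min(\gamma(z),\gamma(z'))$.

Let $\mathfrak g(n,n')$ be the Green function of the walk killed at $0$. Set it to zero unless $n,n'\in\Gamma\setminus\{0\}$. We use the following facts about a recurrent walk generating a lattice $\Gamma\cong\mathbb Z^\kappa$ [Sp, §§7, 11–12, 28–29]. The potential kernel $\mathsf a(n)=\sum_{j\ge0}(P(W_j=0)-P(W_j=-n))$ exists, and
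$$\mathfrak g(n,n')=\mathsf a(n)+\mathsf a(-n')-\mathsf a(n-n').\tag{2.3}$$
In lattice coordinates, the characteristic function $\hat p$ of a step satisfies $|1-\hat p(t)|\ge c_1|t|^2$ on $[-\pi,\pi]^\kappa$. Hence
$$\mathfrak g(n,n)=\frac2{(2\pi)^\kappa}\int_{[-\pi,\pi]^\kappa}\frac{1-\cos\langle n,t\rangle}{1-\hat p(t)}\,dt\le C\gamma(n).$$
The Markov property gives $\mathfrak g(n,n')\le\mathfrak g(n',n')$, and (2.3) gives $\mathfrak g(n,n')=\mathfrak g(-n',-n)$. Thus $\mathfrak g(n,n')\le C\min(\gamma(n),\gamma(n'))$.

Expand $(H^h)^2$ over pairs of letters in the excursion. Each site of $\Gamma$ is visited once on average, so the diagonal terms contribute at most $\|h\|_{\ell^1}^2ER^2$. By the Markov property, the other terms contribute exactly $2\sum_{z,z'}h(z)h(z')\mathcal K(z,z')$, where
$$\mathcal K(z,z')=E\sum_{l<R(y_0)}\ \sum_{l'<R(y_1)}\mathfrak g\big(z+\varphi(y_0)-\varphi_l(y_0),\,z'-\varphi_{l'}(y_1)\big).$$
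We have $\gamma\ge1$ and $\gamma(z+n)\le\gamma(z)+|n|$. Also $E[R\sum_{l<R}|\phi\circ\bar\pi(y,l)|]<\infty$, by Hölder's inequality on the tower. Therefore $\mathcal K(z,z')\le C\min(\gamma(z),\gamma(z'))$, which proves the first claim.

Now let $\phi$ be bounded, so that the steps have all moments. By (2.2), each of the finitely many cosets of $\Gamma$ contains a value $\varphi_l(e)$ for some letter $e$ and level $l$. Retaining one such term for each coset gives
$$\mathcal K(z,z')\ge c_1\mathfrak g(n,n')\quad\text{for some }n,n'\in\Gamma\text{ with }|n-z|+|n'-z'|\le C.$$

If $\kappa=2$, then $\mathsf a(n)=c_2\log(1+|n|)+O(1)$ with $c_2>0$, by [FU]. So (2.3) gives
$$\mathfrak g(n,n')\ge c_3\min(\gamma(n),\gamma(n'))-C,\qquad c_3>0,\tag{2.4}$$
and the converse follows.

If $\kappa=1$, the increments of $\mathsf a$ tend to $\pm c_2$ at $\pm\infty$, with $c_2>0$ [Sp, §29]. Thus $\mathsf a$ grows linearly, and $\mathsf a(n_2)\ge\mathsf a(n_1)-C$ whenever $n_1$ lies between $0$ and $n_2$. If $n,n'$ have the same sign, then $n-n'$ lies between $0$ and $n$, or between $0$ and $-n'$. So (2.4) holds for such pairs. These pairs suffice, because for $j\ge1$
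$$\Big(\sum_{|z|\ge j}h(z)\Big)^2\le2\Big(\sum_{z\ge j}h(z)\Big)^2+2\Big(\sum_{z\le-j}h(z)\Big)^2.\qquad\square$$

## 3. Normalization and the Green–Kubo formula

Put $u_0=0$ and $u_{j+1}-u_j=\tau(\xi_j)$. Let $\mathsf q(\lambda)=E(1-e^{-\lambda\tau})$, which tends to $0$ with $\lambda$.

**Lemma 5.** *As $\lambda\to0$, $\mathsf q(\lambda)\sim c/\ell_\lambda$.*

*Proof.* By (2.1),
$$c\sum_ne^{-\lambda n}\bar\mu(\phi_n=0)=E\sum_{0\le i<\tau}\sum_{j\ge i}e^{-\lambda(j-i)}\mathbf 1_{z_i=z_j=0}.$$
The terms with $j<\tau$ contribute $O(1)$, by Lemma 4 with $h=\mathbf 1_{\{0\}}$. By independence, the others contribute
$$\frac1{\mathsf q(\lambda)}\,E\Big[\sum_{i<\tau}e^{-\lambda(\tau-i)}\mathbf 1_{z_i=0}\Big]E\Big[\sum_{j<\tau}e^{-\lambda j}\mathbf 1_{z_j=0}\Big]\sim\frac{c^2}{\mathsf q(\lambda)}.\qquad\square$$

We shall often use the following fact. If $0\le Z\in L^2$, $0\le Y_\lambda\le1$ and $EY_\lambda=O(\mathsf q(\lambda))$, then
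$$E[ZY_\lambda]=o(\mathsf q(\lambda)^{1/2}).\tag{3.1}$$
Indeed, $E[ZY_\lambda]\le\Lambda\,EY_\lambda+\|Z\mathbf 1_{Z>\Lambda}\|_{L^2}(EY_\lambda)^{1/2}$ for every $\Lambda>0$.

Assume (D) until the end of Section 5, and put $H_j=1+H^h(\xi_j)\in L^2$. Lift a function $f$ on $\mathcal M$ by
$$f(\xi,u)=(\rho f)(T^{\lfloor u\rfloor}\pi\xi,\,u-\lfloor u\rfloor),\qquad0\le u<\tau,$$
and set $f(\xi,u)=f(\vartheta^j\xi,u-u_j)$ on $[u_j,u_{j+1})$. We usually omit $\xi$. Write $\rho(u)$ for the lift of the constant $1$, and $h(u)$ for the value of $h$ at the cell occupied at time $u$.

If $\xi_j=\xi'_j$ for $|j|\le m$, the points at time $l<\tau$ are in the same cell and are $(m+\min(l,\tau-1-l))$-close. Summing over $l$, we get for $F\in\mathcal C_q(h)$
$$\|F(\cdot,u)\|_{(q)}\le Ch(u),\qquad\int_0^\tau\|F(\cdot,\xi,u)-F(\cdot,\xi',u)\|_{(q)}\,du\le C\theta^m .\tag{3.2}$$
The second bound also holds for $\rho$. We use one $\theta$ for $F$, $G$ and $\rho$. Sets of full measure are dense, so by uniform continuity we extend the lifts to every sequence $\xi$, keeping these bounds.

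For a scalar function $f(\xi,u)$, let $\|f\|_*$ be the least $C$ in the scalar version of (3.2). Call $f$ *centred* if $\hat f:=\int_0^\tau f(u)\,du$ has mean zero. By (2.1), $E\hat f=c\int f\,d\mathfrak m$.

**Lemma 6.** *If $f,g$ are centred and $\|f\|_*,\|g\|_*\le1$, then the limit defining $\mathfrak B(f,g)$ exists and $|\mathfrak B(f,g)|\le C$. Moreover, uniformly in $k\ge1$, $f$ and $g$,*
$$E\iint_{0<u<v<u_k}f(u)g(v)\,du\,dv=kc\,\mathfrak B(f,g)+O(1).\tag{3.3}$$

*Proof.* By (2.1), $c\,\mathfrak B(f,g)$ is the limit, if it exists, of
$$C_\lambda(f,g)=E\int_0^\tau\!\!\int_u^\infty e^{-\lambda(\lfloor v\rfloor-\lfloor u\rfloor)}f(u)g(v)\,dv\,du .$$
On $[0,\tau)$ write $f=\sum_{m\ge0}f_m$, where $f_0+\dots+f_m=E[f\mid\xi_{-m},\dots,\xi_m]$. Each $f_m$ is centred, and $\int_0^\tau|f_m|\le C\theta^mH_0$. Decompose $g$ in the same way.

In $C_\lambda(f_m,g_{m'})$, let $j$ be the index of the excursion containing $v$. Each $j\le m+m'$ contributes at most $C\theta^{m+m'}EH_0^2$. So dominated convergence applies to the sum of all these contributions over $j,m,m'$.

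For $j>m+m'$, split the exponent as
$$\lfloor v\rfloor-\lfloor u\rfloor=(u_{m+1}-\lfloor u\rfloor)+(u_{j-m'}-u_{m+1})+(\lfloor v\rfloor-u_{j-m'}).$$
The expectation factorizes. The sum over these $j$ equals
$$\frac1{\mathsf q(\lambda)}\,E\Big[\int_0^\tau e^{-\lambda(u_{m+1}-\lfloor u\rfloor)}f_m(u)\,du\Big]\,E\Big[\int_0^\tau e^{-\lambda(\lfloor v\rfloor-u_{-m'})}g_{m'}(v)\,dv\Big].$$
Since $f_m$ is centred, the first expectation is bounded in absolute value by
$$C\theta^mE[H_0(1-e^{-\lambda u_{m+1}})]\le C\theta^m\big(E[H_0(1-e^{-\lambda\tau})]+m\,\mathsf q(\lambda)EH_0\big).$$
By (3.1) this is $(m+1)\theta^m\,o(\mathsf q(\lambda)^{1/2})$, uniformly in $m$. The second expectation is bounded in the same way. The total contribution of the terms $j>m+m'$ therefore tends to $0$.

Since $E[\hat f_m\,\hat g_{m'}\circ\vartheta^j]=0$ for $j>m+m'$, we conclude that
$$c\,\mathfrak B(f,g)=E\iint_{0<u<v<\tau}f(u)g(v)\,du\,dv+\sum_{j\ge1}E[\hat f\,\hat g\circ\vartheta^j],$$
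and that $|E[\hat f\,\hat g\circ\vartheta^j]|\le C(j+1)\theta^j$. The left side of (3.3) is $k$ times the first term plus $\sum_{1\le j<k}(k-j)E[\hat f\,\hat g\circ\vartheta^j]$. This proves (3.3). $\square$

In particular, for centred $f$,
$$E\Big|\int_0^{u_k}f\Big|^2\le Ck\|f\|_*^2,\tag{3.4}$$
and the form $\mathfrak B(f,g)+\mathfrak B(g,f)$ is positive semidefinite. The matrix $a(x)$ is the Gram matrix of the $F_i(x,\cdot)$ for this form, and $x\mapsto F_i(x,\cdot)$ is bounded and Lipschitz for $\|\cdot\|_*$. The inequality $\||A|-|A'|\|_{HS}\le\sqrt2\|A-A'\|_{HS}$ of [AY], where $|A|=(A^*A)^{1/2}$, shows that $\sigma$ is bounded and Lipschitz. The function $\bar G$ is bounded and Lipschitz because $h$ is summable.

If $F\in\mathcal C_2(h)$, the functions $\partial_jF_i(x,\cdot)$ are centred, by differentiation under the integral. They are bounded and Lipschitz in $x$ for $\|\cdot\|_*$. Hence $b$ is bounded and Lipschitz too.

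## 4. Expansion over blocks of excursions

In case (A) put $q=2$, $\delta_0=1$ and $\beta=\bar G+b$. In case (B) put $q=1$, $\delta_0=0$ and $\beta=\bar G$. Let $\eta=\ell_\epsilon^{-1/2}$. By Lemma 5, $\eta\to0$. By (R), $\ell_\epsilon=O(1/\epsilon)$, so $\epsilon=O(\eta^2)$.

### 4.1 Reduction of the initial law

By (2.1), an admissible law is the image of a law on $\{(\xi,u):0\le u<\tau\}$ that has a density with respect to $P\otimes du$ or $P\otimes\text{counting}$. By approximation in $L^1$, we may assume that this density depends only on $u$ and $(\xi_j)_{j<m}$, for some $m\ge1$. Condition on these variables and shift by $m$. It then suffices to treat the following situation:

> The past $(\xi_j)_{j<0}$ and the starting time $u_*<0$ are deterministic, and $(\xi_j)_{j\ge0}$ are independent excursions.

Write $\mathbb E$ for this expectation. We keep $E$ for the stationary one.

In the time variable $u$, equation (1.2) becomes
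$$\mathsf x(u)=x_0+\epsilon\int_{u_*}^u\rho(v)\bar F(\mathsf x(v))\,dv+\delta V(u),\qquad V(u)=\int_{u_*}^u(\eta F+\eta^2G)(\mathsf x(v),v)\,dv.\tag{4.1}$$
The original time is $t=\epsilon\int_{u_*}^u\rho$.

### 4.2 Blocks

Fix integers $k,K\ge1$. Constants $C$ may depend on $K$ and on the initial data, but not on $k$ or $\epsilon$. The notation $o(\cdot)$ refers to $\epsilon\to0$ with $k$ fixed, uniformly in the block index.

Block $i$ consists of the excursions $ik,\dots,(i+1)k-1$. Put
$$U_i=u_{ik},\qquad J_i=[U_i,U_{i+1}),\qquad\mathsf H_i=\sum_{j=ik}^{(i+1)k-1}H_j,$$
$$\mathsf d_i=\min(1,\epsilon|J_i|),\qquad\mathsf e_i=\min(1,\eta\mathsf H_i+\mathsf d_i).$$
Since $\min(1,t)\le2(1-e^{-t})$, Lemma 5, (3.1) and dominated convergence give, for $i\ge0$,
$$\mathbb E\mathsf d_i\le Ck\eta^2,\qquad\mathbb E[\mathsf H_i\mathsf d_i]=o(\eta),\qquad\mathbb E[\mathsf H_i^2\mathsf e_i]=o(1).\tag{4.2}$$

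Add to the probability space independent standard Gaussian vectors $\mathcal N_i\in\mathbb R^d$. Let $\mathcal F_i$ be generated by $(\xi_j)_{j<ik}$ and $(\mathcal N_j)_{j<i}$. Define
$$\Delta=kc\eta^2,\qquad r_i=\epsilon(U_i-u_*)+i\Delta,\qquad N(r)=\min\{i\ge0:r_i>r\}.$$
Each $N(r)$ is a stopping time, and $N(r)\le r/\Delta+1$. Since the $\mathsf H_i$ are i.i.d. and square integrable,
$$\eta\max_{0\le i\le K/\Delta+1}\mathsf H_i\to0\quad\text{in probability}.\tag{4.3}$$

The solution depends slightly on future excursions. To remove this dependence, let $\mathsf x^{[i]}$ be the solution obtained by replacing all $\xi_j$, $j\ge ik$, by one fixed excursion. Then $\hat x_i:=\mathsf x^{[i]}(U_i)$ is $\mathcal F_i$-measurable.

**Lemma 7.** *With probability tending to one as $\epsilon\to0$,*
$$|\mathsf x(u)-\mathsf x^{[i]}(u)|\le C(\epsilon+\delta\eta)$$
*for all $0\le i\le K/\Delta+1$ and all $u_*\le u\le\min(U_i,u_*+K/\epsilon)$.*

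*Proof.* By (3.2), the difference of the two vector fields, integrated over excursion $j<ik$, is at most $C(\epsilon+\delta\eta)\theta^{ik-1-j}$. Their Lipschitz constants at time $u$ are at most $C(\epsilon+\eta h(u))$. By Gronwall's inequality, the contribution of excursion $j$ is amplified by at most $\exp(CK+C\eta\sum_{j\le l<ik}H_l)$.

By (4.3), with probability tending to one, $C\eta H_l\le\frac12\log(1/\theta)$ for all the excursions involved. The amplification is then at most $e^{CK}\theta^{-(ik-j)/2}$. Summing over $j$ proves the lemma. $\square$

Call a random quantity $Z_{\epsilon,k}$ *negligible* if $\lim_{k\to\infty}\limsup_{\epsilon\to0}\mathbb E\min(1,|Z_{\epsilon,k}|)=0$. There are at most $K/\Delta+1$ blocks before $N(K)$. So errors whose absolute values have expectation at most
$$C\sqrt k\,\eta^2+o(\eta^2)\tag{4.4}$$
per block have a negligible sum.

**Proposition 8.** *There are $\mathcal F_{i+1}$-measurable vectors $\zeta_i$ with*
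$$\mathbb E[\zeta_i|\mathcal F_i]=0,\qquad\mathbb E[\zeta_i\otimes\zeta_i|\mathcal F_i]=I,\qquad|\zeta_i|\le C_k(\mathsf H_i+|\mathcal N_i|),\tag{4.5}$$
*such that, for every $K$, the following quantity is negligible:*
$$\max_{m\le N(K)}\Big|V(U_m)-\sum_{0\le i<m}\big(\sqrt\Delta\,\sigma(\hat x_i)\zeta_i+\Delta\,\beta(\hat x_i)\big)\Big|.$$

*Proof.* Define
$$A_i(x)=\int_{J_i}F(x,u)\,du,\qquad Q_i(x)=\int_{J_i}G(x,u)\,du+\iint_{U_i<u<v<U_{i+1}}DF(x,v)F(x,u)\,du\,dv,$$
omitting the double integral in case (B). Let $A_i^\circ$ and $Q_i^\circ$ be their $P$-averages over all excursions outside block $i$. These depend only on block $i$, so they are independent of $\mathcal F_i$.

Changing the excursions outside a block changes the integral over its $j$-th excursion by at most $C\theta^{\min(j,k-1-j)}$, by (3.2). Thus
$$\|A_i-A_i^\circ\|_{(q)}\le C.\tag{4.6}$$
Conditioning on $\mathcal F_i$ and using (3.4), we obtain
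$$\mathbb E|A_i(\hat x_i)|\le C\sqrt k,\qquad\text{and in case (A) also}\qquad\mathbb E|DA_i(\hat x_i)|\le C\sqrt k.\tag{4.7}$$

*Step 1: Taylor expansion.* Work on the event of Lemma 7, with $i<N(K)$ and $u\in J_i$. Then
$$\mathsf x(u)=\hat x_i+\mathsf y(u)+O(\epsilon|J_i|),\qquad\mathsf y(u):=\mathsf x(U_i)-\hat x_i+\delta\big(V(u)-V(U_i)\big),$$
and $|\mathsf y(u)|\le C(\epsilon+\delta\eta\mathsf H_i)$. Since $\epsilon\le\mathsf d_i$, replacing $\mathsf x(u)$ by $\hat x_i$ changes $F$ and $G$ by at most
$$Ch(u)\min(1,\delta\eta\mathsf H_i+\mathsf d_i).\tag{4.8}$$
In particular, as $\eta\le\mathsf e_i$,
$$\Big|V(u)-V(U_i)-\eta\int_{U_i}^uF(\hat x_i,v)\,dv\Big|\le C\eta\mathsf H_i\mathsf e_i.\tag{4.9}$$

Define $\mathcal R_i$ by
$$V(U_{i+1})-V(U_i)=\eta A_i(\hat x_i)+\eta^2Q_i(\hat x_i)+\mathcal R_i .$$
In case (B), (4.8) gives $|\mathcal R_i|\le C\delta\eta^2\mathsf H_i^2+C\eta\mathsf H_i\mathsf d_i$.

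In case (A), $DF$ is bounded and Lipschitz with constant $Ch(u)$, so
$$F(\mathsf x(u),u)=F(\hat x_i,u)+DF(\hat x_i,u)\,\mathsf y(u)+O\big(h(u)(\mathsf d_i+\eta\mathsf H_i\mathsf e_i)\big).$$
Insert (4.9) into $\mathsf y(u)$, and use (4.8) for $G$. The term $\mathsf x(U_i)-\hat x_i=O(\eta)$ is constant in $u$ and comes out of the integral. This gives
$$|\mathcal R_i|\le C\eta\mathsf H_i\mathsf d_i+C\eta^2\mathsf H_i^2\mathsf e_i+C\eta^2|DA_i(\hat x_i)|.$$
In both cases the upper bound satisfies (4.4), by (4.2) and (4.7). Also $V(U_0)=O(\eta)$.

*Step 2: the second-order terms.* We claim that $\mathbb E|Q_i(\hat x_i)-Q_i^\circ(\hat x_i)|\le C\sqrt k$.

Condition on $\mathcal F_i$ and shift, so that $i=0$ and $x=\hat x_i$ is fixed. Resample all excursions outside the block, and use primes for the resampled quantities. The resampled sequence has law $P$. The integral of $G$ changes by $O(1)$. For components $f$ of $F(x,\cdot)$ and $g$ of $DF(x,\cdot)$, the double integral changes by
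$$\int_0^{u_k}(f-f')(u)\Big(\int_u^{u_k}g\Big)du+\int_0^{u_k}(g-g')(v)\Big(\int_0^vf'\Big)dv.$$
By (3.2), this is bounded in absolute value by
$$C\sum_{0\le j<k}\theta^{\min(j,k-1-j)}\Big(H_j+\Big|\int_{u_{j+1}}^{u_k}g'\Big|+\Big|\int_0^{u_j}f'\Big|\Big).$$
The claim follows from (3.4). By (4.4), we may replace $Q_i$ by $Q_i^\circ$.

By (3.3), $\mathbb E[\eta^2Q_i^\circ(\hat x_i)|\mathcal F_i]=\Delta\beta(\hat x_i)+O(\eta^2)$. It remains to bound the martingale obtained by centring the variables $\eta^2Q_i^\circ(\hat x_i)$. We have $|Q_i^\circ|\le C\mathsf H_i^2$. Split each term according to whether $\mathsf H_i\le\Lambda$. Doob's inequality bounds the expected maximum of the martingale by
$$C\eta^2\Lambda^2(K/\Delta+1)^{1/2}+C\eta^2(K/\Delta+1)\,E[\mathsf H_0^2;\mathsf H_0>\Lambda].$$
This tends to zero when $\epsilon\to0$ and then $\Lambda\to\infty$.

*Step 3: dependence between blocks.* Put $\Psi_j=A_j-A_j^\circ$ for $j\in\mathbb Z$. We use Gordin's martingale–coboundary decomposition. Let $E_i$ integrate out the $\xi_l$ with $l\ge ik$. By (3.2) and $E\Psi_j=0$,
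$$\|E_i\Psi_j\|_{(1)}\le C\theta^{k(j-i)}\quad(j\ge i),\qquad\|\Psi_j-E_i\Psi_j\|_{(1)}\le C\theta^{k(i-1-j)}\quad(j<i).$$
Hence the random fields
$$\chi_i=\sum_{j\in\mathbb Z}(E_i\Psi_j-\mathbf 1_{j<i}\Psi_j),\qquad\mathsf m_i=\sum_{j\in\mathbb Z}(E_{i+1}-E_i)\Psi_j$$
have $\|\cdot\|_{(1)}\le C$, and they satisfy $\Psi_i=\mathsf m_i+\chi_i-\chi_{i+1}$.

The $\mathsf m_i(\hat x_i)$ are bounded martingale differences. The maximum of their partial sums, multiplied by $\eta$, has $L^2$ norm at most $C\eta(K/\Delta+1)^{1/2}\le Ck^{-1/2}+o(1)$. It is therefore negligible.

For $m\le N(K)$, summation by parts gives
$$\eta\Big|\sum_{i<m}(\chi_i-\chi_{i+1})(\hat x_i)\Big|\le C\eta+C\eta\sum_{i+1<N(K)}\min(1,|\hat x_{i+1}-\hat x_i|).$$
By Lemma 7 and (4.9), each minimum is at most $C(\eta+\mathsf d_i+\eta|A_i(\hat x_i)|+\eta\mathsf H_i\mathsf e_i)$. This bound has expectation at most $C\sqrt k\,\eta+o(\eta)$, so (4.4) applies. We may thus replace $A_i$ by $A_i^\circ$.

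*Step 4: normalization.* The vector $A_0^\circ(x)$ has mean zero and is an orthogonal projection of $A_0(x)$ in $L^2(P)$. By (3.3) and (4.6), uniformly in $x$,
$$a_k(x):=(kc)^{-1}E[A_0^\circ(x)\otimes A_0^\circ(x)]=a(x)+O(1/k).$$
Hence $\sigma_k:=(a_k+k^{-1}I)^{1/2}\to\sigma$ uniformly. Set
$$\zeta_i=\sigma_k(\hat x_i)^{-1}\big((kc)^{-1/2}A_i^\circ(\hat x_i)+k^{-1/2}\mathcal N_i\big).$$
Then (4.5) holds, and
$$\eta A_i^\circ(\hat x_i)-\sqrt\Delta\,\sigma(\hat x_i)\zeta_i=\sqrt\Delta\big((\sigma_k-\sigma)(\hat x_i)\zeta_i-k^{-1/2}\mathcal N_i\big).$$
These are martingale differences with second moment at most $C\Delta(\|\sigma_k-\sigma\|_\infty^2+k^{-1})$. By Doob's inequality, the maximum of their partial sums is negligible. $\square$

## 5. Proof of Theorem 1

### 5.1 The driving processes

Put
$$B^\epsilon_s=\sqrt\Delta\sum_{i<\lfloor s/\Delta\rfloor}\zeta_i,\qquad\mathcal T^\epsilon_s=\epsilon(U_{\lfloor s/\Delta\rfloor}-u_*).$$

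**Lemma 9.** *For fixed $k$, the pair $(B^\epsilon,(\mathcal T^\epsilon_s)_{s\in\mathbb Q_+})$ converges in law to $(B,(\mathcal T_s)_{s\in\mathbb Q_+})$, with $B$ and $\mathcal T$ independent. The first coordinate is in Skorokhod space, and the others are in $[0,\infty]$.*

*Proof.* The bounds in (4.5) imply the Lindeberg condition. So $B^\epsilon$ converges to $B$ by the martingale invariance principle.

Let $v\in\mathbb R^d$ and $\lambda\ge0$, and read $\lambda^\alpha$ as $0$ when $\lambda=0$. The variable $\mathsf H_i+|\mathcal N_i|$ is square integrable and independent of $\mathcal F_i$. So the following estimates hold with deterministic error bounds:
$$\mathbb E[e^{\mathrm i\sqrt\Delta\langle v,\zeta_i\rangle}|\mathcal F_i]=1-\Delta|v|^2/2+o(\Delta),$$
$$\mathbb E[e^{-\lambda\epsilon|J_i|}|\mathcal F_i]=(1-\mathsf q(\lambda\epsilon))^k=1-\Delta\lambda^\alpha+o(\Delta),$$
$$\mathbb E\big[|e^{\mathrm i\sqrt\Delta\langle v,\zeta_i\rangle}-1|\,(1-e^{-\lambda\epsilon|J_i|})\,\big|\,\mathcal F_i\big]=o(\Delta).$$
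The first is Taylor's formula. The second is Lemma 5 together with (R). The third follows from (4.5) and (3.1). Therefore
$$\mathbb E[e^{\mathrm i\sqrt\Delta\langle v,\zeta_i\rangle-\lambda\epsilon|J_i|}|\mathcal F_i]=1-\Delta(|v|^2/2+\lambda^\alpha)+o(\Delta).$$
By successive conditioning, the joint Fourier–Laplace transforms of increments over disjoint intervals converge to those of the independent pair $(B,\mathcal T)$. These transforms determine the joint laws, because $t\mapsto e^{-t}$ identifies $[0,\infty]$ with $[0,1]$. $\square$

By a diagonal argument, choose $k=k(\epsilon)\to\infty$ so slowly that $\Delta\to0$ and the convergence in Lemma 9 still holds. Choose it also so that, for every $K$, Lemma 7 and (4.3) still hold and the error in Proposition 8 tends to zero in probability.

### 5.2 A common clock

To treat $\alpha>0$ and $\alpha=0$ together, we parametrize by time plus local time. Let $L^\epsilon$ vanish on $[0,-\epsilon u_*]$, equal $i\Delta$ at $\epsilon(U_i-u_*)$, and be linear in between. Let $r\mapsto\mathsf t^\epsilon_r$ be the inverse of $t\mapsto t+L^\epsilon_t$, and put $\mathsf s^\epsilon_r=r-\mathsf t^\epsilon_r$. Both functions are nondecreasing and 1-Lipschitz, and $|\mathsf s_r^\epsilon-\Delta N(r)|\le\Delta$.

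Generalized inverses of converging monotone functions converge at the continuity points of the limiting inverse. Hence, jointly with Lemma 9 and locally uniformly,
$$\mathsf s^\epsilon_r\to\mathsf s_r:=\inf\{s:s+\mathcal T_s>r\},\qquad\mathsf t^\epsilon_r\to\mathsf t_r:=r-\mathsf s_r,\qquad L^\epsilon_t\to L_t.$$
When $\alpha=0$, the last convergence is on $(0,\infty)$.

Put $\Theta^\epsilon(t)=\epsilon\int_{u_*}^{u_*+t/\epsilon}\rho$. These functions are uniformly Lipschitz. By Birkhoff's theorem, $\Theta^\epsilon(t)\to t$ locally uniformly, almost surely. This holds for every fixed past, since by (3.2) changing the past changes $\int_0^u\rho$ by $O(1)$.

Define
$$Z^\epsilon_r=\mathsf x^{[N(r)]}(u_*+\mathsf t^\epsilon_r/\epsilon),\qquad\mathsf B^\epsilon_r=B^\epsilon_{\Delta N(r)},\qquad\mathsf n^\epsilon_r=\Delta N(r).$$
These processes are càdlàg and adapted to $(\mathcal F_{N(r)})_r$. The process $\mathsf B^\epsilon$ is a martingale with $\mathbb E|\mathsf B_r^\epsilon|^2\le d(r+\Delta)$. At $r_i$, the function $N$ jumps from $i$ to $i+1$, and $Z^\epsilon_{r_i-}=\hat x_i$. So the sum in Proposition 8, with $m=N(r)$, is exactly
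$$I^\epsilon_r=\int_0^r\sigma(Z^\epsilon_-)\,d\mathsf B^\epsilon+\int_0^r\beta(Z^\epsilon_-)\,d\mathsf n^\epsilon .$$

Let $\approx$ denote equality up to an error that tends to zero locally uniformly in probability. Proposition 8, Lemma 7, (4.3) and (4.1) give
$$V(u_*+\mathsf t^\epsilon_r/\epsilon)\approx I_r^\epsilon,\qquad\mathsf x(u_*+\mathsf t^\epsilon_r/\epsilon)\approx Z^\epsilon_r\approx x_0+\int_0^r\bar F(Z^\epsilon)\,d(\Theta^\epsilon\circ\mathsf t^\epsilon)+\delta I^\epsilon_r.\tag{5.1}$$

### 5.3 The limit equation

Consider the martingale $s\mapsto\sqrt\Delta\sum_{i<\lfloor s/\Delta\rfloor}\sigma(\hat x_i)\zeta_i$. Its predictable bracket increases by at most $C(s'-s+\Delta)$ on $[s,s']$, so it is tight by Aldous's criterion. Its jumps are bounded by a constant times those of $B^\epsilon$, so its limit points are continuous. Since $\beta$ and $\bar F$ are bounded, $I^\epsilon$ and then $Z^\epsilon$ are also tight, with continuous limit points.

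We use the theorem of Kurtz and Protter [KP, Theorem 2.2] in the following form. Suppose that adapted càdlàg integrands and integrators converge jointly in law in Skorokhod space. Suppose that the integrators are martingales bounded in $L^2$, or increasing processes bounded in $L^1$, at each fixed time. Then the limiting integrators are semimartingales in a filtration to which the limiting integrands are adapted, and the stochastic integrals converge jointly with them.

Apply this along a convergent subsequence, including $Z^\epsilon$ among the integrands. The Stieltjes integral in (5.1) converges pathwise under uniform convergence. Thus every limit point satisfies
$$I_r=\int_0^r\sigma(Z)\,dB_{\mathsf s}+\int_0^r\beta(Z)\,d\mathsf s,\qquad Z_r=x_0+\int_0^r\bar F(Z)\,d\mathsf t+\delta_0I_r.\tag{5.2}$$
This system has Lipschitz coefficients and continuous semimartingale drivers. Its solution is unique. It is a measurable function of the drivers that does not depend on the filtration, being the limit in probability of the Euler schemes. Hence the whole family converges.

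### 5.4 Return to the original time

The original time $t$ corresponds to $r=t'+L^\epsilon_{t'}$, where $t'=(\Theta^\epsilon)^{-1}(t)$. Let $V_t^\epsilon$ denote $V$ in the original time. Then, in the topology of Theorem 1,
$$(x^\epsilon_t,V^\epsilon_t)\Rightarrow(Z_{t+L_t},I_{t+L_t}).$$
Moreover, $\sup_{t\le t_1}|V_t^\epsilon|$ is bounded in probability, because $I^\epsilon$ and $L^\epsilon_{t_1+1}$ are tight.

If $\alpha>0$, condition on $\mathcal T$. The map $t\mapsto t+L_t$ is then a continuous deterministic time change that takes $(\mathsf t,\mathsf s)$ to $(t,L_t)$. If $\alpha=0$, then $L_t=\mathbf e$, $\mathsf s_r=\min(r,\mathbf e)$ and $\mathsf t_r=(r-\mathbf e)_+$. In both cases, (5.2) with $\delta_0=1$ gives (A).

For $\delta_0=0$ we have $Z_r=w_{\mathsf t_r}$. The limit of $V^\epsilon_t$ is therefore
$$\int_0^t\sigma(w)\,dB_L+\int_0^t\bar G(w)\,dL\quad(\alpha>0),\qquad\sigma(x_0)B_{\mathbf e}+\bar G(x_0)\mathbf e\quad(\alpha=0).$$

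In both (A) and (B), the process $Y^\epsilon=(x^\epsilon-w)/\delta$ satisfies
$$Y^\epsilon_t=V^\epsilon_t+\int_0^t\mathsf A^\epsilon_sY^\epsilon_s\,ds,\qquad\mathsf A_s^\epsilon=\int_0^1D\bar F(w_s+v\delta Y^\epsilon_s)\,dv .$$
Gronwall's inequality gives $\sup_{t\le t_1}|Y_t^\epsilon|\le C\sup_{t\le t_1}|V_t^\epsilon|$. This is the last assertion of the theorem.

If $\delta\to0$, it follows that $\mathsf A^\epsilon\to D\bar F(w)$ uniformly on $[0,t_1]$, in probability. By Gronwall's inequality again, we may replace $\mathsf A^\epsilon$ by $D\bar F(w)$. The solution of the resulting linear equation depends continuously on $V^\epsilon$, which proves (B). For $\alpha=0$ this step also uses the uniform bound on $V^\epsilon$, which makes the contribution of $[0,t_0]$ to the integral vanish as $t_0\to0$. $\blacksquare$

## 6. Proof of Theorem 2

Use the reduction of §4.1. Neither it nor Lemma 5 requires (D). Here $(x^\epsilon-x_0)/\delta=V^\epsilon$.

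The excursion sums
$$\hat F_j=H^h(\xi_j)-\|h\|_{\ell^1}H^{\mathbf 1_{\{0\}}}(\xi_j)$$
are i.i.d. By Lemma 4, the second term is in $L^2$ and the first is not. So the $\hat F_j$ have infinite variance.

Let $\psi$ be their characteristic function. Fatou's lemma, applied to $\hat F_0-\hat F_1$, gives $m(1-|\psi(t/\sqrt m)|^2)\to\infty$ for every $t\ne0$. Hence $|\psi(t/\sqrt m)|^m\to0$. Esseen's concentration inequality states that, for any real random variable $Z$,
$$P(|Z|\le\Lambda)\le C\Lambda\int_{|t|\le1/\Lambda}|Ee^{\mathrm itZ}|\,dt .$$
It follows that $m^{-1/2}|\sum_{j<m}\hat F_j|\to\infty$ in probability.

Fix $s>0$ and take $m=\lfloor s/(c\eta^2)\rfloor$. Then $|V(u_m)|\to\infty$ in probability. By Lemma 5, $\mathbb Ee^{-\epsilon u_m}\to e^{-s}$, so
$$\limsup_{\epsilon\to0}\mathbb P(\epsilon u_m>1/2)\le\frac{1-e^{-s}}{1-e^{-1/2}}\le3s .$$
Outside this event, $u_m$ corresponds to a time $t\le1$ once $\epsilon$ is small. Letting $s\to0$ proves the theorem. $\blacksquare$
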